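# Large gap asymptotics of a disordered wire with a varying external potential in the Altshuler–Shklovskii region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $N$ of eigenvalues in an interval for the multichannel Dirac operator with a white-noise potential, in the symmetry classes $\beta=1,2,4$. Let $s=\mathbb EN$ and let $g$ be the conductance of the wire. For diffusive energies and $s\gg\max(g,1/g)$ we prove that
$$-\ln\mathbb P(N=0)\sim 3.4722\ldots\,\beta\, g^{1/2}s^{3/2},$$
with a constant given by complete elliptic integrals. More generally, we find the leading asymptotics of the thinned gap probability $\mathbb E(1-\gamma)^N$, uniformly for $0<\gamma\le1$. This describes the whole transition from exponential to super-exponential decay. The proof analyzes a diffusion of eigenphases and uses no determinantal structure.

## 1. Introduction

Let $N$ be the number of points of a point process in an interval, and let $s=\mathbb EN$. If each point is kept independently with probability $\gamma$, the interval becomes empty with probability
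$$D(\nu)=\mathbb E\,e^{-\nu N},\qquad \nu=-\ln(1-\gamma)\in(0,+\infty].\tag{1.1}$$
For a determinantal process this is a Fredholm determinant $\det(I-\gamma\mathcal K)$. For the sine kernel, $-\ln D\sim\nu s$ when $\gamma<1$ is fixed, whereas $-\ln D\sim\pi^2s^2/8$ when $\gamma=1$. The transition between these rates was predicted by Dyson [11] and established by Bothner, Deift, Its and Krasovsky; see [8]. Dai, Yao and Zhai [10] treated its super-exponential end for the confluent hypergeometric kernel. For general $\beta$, the gap exponent is $\beta\pi^2s^2/16$ [25]. The corresponding large deviations are in [18], and the constant term has recently been found [29, 30].

One motivation for (1.1) is that thinning interpolates between random matrix and Poisson statistics [7]. In a disordered conductor, such an interpolation is produced by the spatial structure itself. Altshuler and Shklovskii [1] found that random matrix statistics fail for intervals wider than the Thouless energy, that is, when $s$ exceeds the conductance $g$. In one dimension the effective repulsion between levels then decays with exponent $1/2$ [19], and the plasma heuristic of [2] suggests a gap probability $\exp(-As^{3/2})$. We know of no earlier proof of this law for a disordered system, and no earlier determination of $A$.

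We solve this problem for the continuum model underlying the Dorokhov–Mello–Pereyra–Kumar theory of wires [5]. Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and $\beta=\dim_{\mathbb R}\mathbb F$. Let $W$ be a standard Brownian motion in the Hermitian $2n\times2n$ matrices over $\mathbb F$, with inner product $\operatorname{Re}\operatorname{Tr}(AB)$. Consider
$$\mathcal H=J\frac{d}{dt}+\dot W(t),\qquad 0\le t\le L,\qquad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\tag{1.2}$$
in the Stratonovich sense. A coupling constant can be removed by scaling. The boundary values lie in two independent uniformly distributed Lagrangian planes $\Lambda^\pm$, that is, maximal subspaces on which the form $y^*Jy'$ vanishes.

Let $N$ count the eigenvalues in $(E_1,E_2]$, with multiplicities taken over $\mathbb F$. Put
$$\eta=E_2-E_1,\qquad s=\frac{n\eta L}{\pi},\qquad g=\frac1{\pi\beta L},\qquad \kappa=\sqrt{2\beta n\eta}=\pi\beta\sqrt{2gs}.\tag{1.3}$$
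We shall see that $s=\mathbb EN$. The length $1/\kappa$ is the diffusion length at energy difference $\eta$. At $L=0$ the phases that determine the spectrum form a circular ensemble, so the sine process is the thick-wire limit with $g=\infty$.

Similar matrix equations arise as weak disorder limits of the Anderson model on a strip [4, 26]. For one channel, large gaps and large deviations were studied in [22, 18]. For one-dimensional band matrices, the delocalized, localized and critical local statistics are treated in [28, 12, 16]. The density of states of a multichannel white-noise operator is computed in [15]. None of these works gives gap asymptotics in the Altshuler–Shklovskii region.

Our starting point is the diffusion of relative eigenphases at two energies. It appears in the physics literature [24] and is a relative of the Hua–Pickrell diffusions [3]. We also borrow the dynamical approach to large deviations of log-gases [17], the constant-current ansatz of [6], the modulated energy method [23], Voiculescu's cubic formula for free Fisher information [27], and changes of variables in log-gases [20].

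Section 2 contains the results. Section 3 reduces the problem to a model diffusion, which is analyzed in Section 4. The proofs are completed in Section 5. Two appendices treat elliptic integrals and Cauchy matrices.

**Notations.**

- $\sigma=\sigma(w)=1+w^2$, and $n_+(X)$ is the number of positive eigenvalues of $X$.
- We identify $\mathbb C_+$ with the unit disc by $z=(w-i)/(w+i)$. The boundary point $e^{i\theta}$ corresponds to $u=-\cot(\theta/2)$.
- $\langle\cdot\rangle_r$ is the average over $|z|=r$, and $\langle\cdot\rangle=\langle\cdot\rangle_1=\int\cdot\,du/(\pi\sigma)$.
- f.p. denotes the constant term of an integral truncated at $|u|=R$, after discarding half-integer powers of $R$.
- Constants $c,C>0$ do not depend on $n,L,\eta$ unless we say so.

## 2. Statement of results

Let $\mathbf K(m)$ and $\mathbf E(m)$ be the complete elliptic integrals with parameter $m$. Define $\zeta(x)$ by
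$$\zeta'(x)=\frac{1-i}{\mathbf K\big((1+i\zeta)/2\big)},\qquad \zeta(0)=i.\tag{2.1}$$
By Appendix A, $\operatorname{Im}\zeta$ decreases strictly and vanishes at a finite point $x_c$. Set
$$F(x)=\int_0^{\min(x,x_c)}\operatorname{Im}\zeta(y)\,dy,\qquad 0\le x\le+\infty .\tag{2.2}$$
Let $m_*=0.82611\ldots$ be the root of $\mathbf K=2\mathbf E$, and let $\varrho=(4m_*(1-m_*))^{-1/2}$. Then
$$x_c=\frac{\pi\varrho^{1/2}}{\mathbf K(m_*)}=1.5546\ldots,\qquad F(x_c)=\frac29\varrho^{3/2}\mathbf K(m_*)=0.7815\ldots\tag{2.3}$$

**Theorem 2.1.** *Let $\beta\in\{1,2,4\}$, and let $n,L,\eta$ vary so that*
$$s/g\to+\infty,\qquad gs\to+\infty,\qquad \eta/n\to0.\tag{2.4}$$
*Then, uniformly for $0<\nu\le+\infty$,*
$$-\ln D(\nu)=(1+o(1))\,\kappa s\,F(\nu/\kappa).\tag{2.5}$$

**Remark 2.2.** The conditions (2.4) are equivalent to $\kappa L\to\infty$, $\kappa\to\infty$ and $\kappa/n\to0$. They say that the diffusion length is much smaller than the length of the wire and the localization length, and much larger than the mean free path. No rates are required. In particular, one may fix $g$, let $n\to\infty$, and then let $s\to\infty$.

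**Remark 2.3.** For $\nu\ll\kappa$, formula (2.5) gives the exponential rate $\nu s$. The super-exponential region is $\nu\ge x_c\kappa$, where the leading term no longer depends on $\nu$. The function $F$ is $C^1$, and $F''$ jumps at $x_c$.

Taking $\nu=+\infty$ gives the large gap law.

**Corollary 2.4.** *Under (2.4),*
$$-\ln\mathbb P(N=0)=(1+o(1))\,\frac{2\sqrt2\,\pi}{9}\,\varrho^{3/2}\mathbf K(m_*)\;\beta\,g^{1/2}s^{3/2}.$$

Near zero, $F(x)=x-x^2/\pi+O(x^3)$. A Gaussian approximation would therefore give $\pi/4=0.7853\ldots$ in place of $F(x_c)$, which is close but incorrect.

On the localized side, the decay is exponential even without thinning.

**Theorem 2.5.** *For all $n,L,\eta$ we have $\mathbb P(N=0)\le e^{-s}$. If $gs\to0$, then $-\ln\mathbb P(N=0)=(1+o(1))s$.*

We do not treat the crossover $gs\asymp1$, nor the region $s=O(g)$, where Dyson's law is expected for $1\ll s\ll g$.

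### Application

**Corollary 2.6.** *Under (2.4), for fixed $\rho\in[0,1)$,*
$$-\ln\mathbb P(N\le\rho s)=(1+o(1))\,\kappa s\max_{0\le x\le x_c}\big(F(x)-\rho x\big).$$

*Proof.* The case $\rho=0$ is Corollary 2.4. For $\rho>0$, Chebyshev's inequality bounds the probability from above. Given $0<\rho'<\rho$, choose $x$ with $F'(x)=\rho'$. By (2.5), $N/s\to\rho'$ in probability under the law tilted by $e^{-\kappa xN}$. Undoing the tilt and letting $\rho'\to\rho$ gives the lower bound. ∎

## 3. Model diffusion

Let $\mathbb K$ be the group of unitary matrices over $\mathbb F$ that commute with $J$. It preserves the law of $W$ and acts transitively on Lagrangian planes. A plane transversal to $\Lambda_\infty=\{(y,0)\}$ has the form $\{(Zy,y)\}$ with $Z$ Hermitian.

Given two planes, move the first to $\Lambda_\infty$ by an element of $\mathbb K$. The matrix $X$ of the second is their *relative position*. It is defined up to unitary conjugation, and it changes sign when the planes are exchanged. We write its eigenvalues as $u_j=-\cot(\theta_j/2)$ with $\theta_j\in[0,2\pi)$, allowing $u_j=-\infty$ when the planes intersect.

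If one plane is uniform and independent of the other, their relative position is a *Cauchy matrix* $Y$, with density proportional to $\det(1+Y^2)^{-\beta(n-1)/2-1}$. Its phases form the circular $\beta$-ensemble, and its principal corners are again Cauchy matrices [9, 14].

Let $\Lambda_E(t)$ be the plane of values at $t$ of the solutions at energy $E$ that satisfy the left boundary condition. From now on, $X$ is the relative position of $\Lambda_{E_1}(t)$ and $\Lambda_{E_2}(t)$. Let $\Theta$ be the continuous determination of $\sum\theta_j$ with $\Theta(0)=0$, and put $N_0=(\Theta-\sum\theta_j)/2\pi$.

**Lemma 3.1.** *The $u_j$ form a Markov process in $t$. Where they are finite and distinct, its generator is*
$$\mathcal L=\mathfrak m^{-1}\sum_j\partial_j\,\sigma(u_j)\,\mathfrak m\,\partial_j,\qquad \mathfrak m=\prod_{j<l}|u_j-u_l|^\beta\,e^{\eta\sum u_j}.\tag{3.1}$$
*The process reaches every nonempty open set of finite configurations, with $N_0=0$, with positive probability.*

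*Proof.* The Markov property follows from $\mathbb K$-invariance. With $V=\dot W$, the matrix $Z$ of $\Lambda_E(t)$ satisfies
$$Z'=E(1+Z^2)-V_{22}-V_{21}Z-ZV_{12}-ZV_{11}Z .$$
The relative position of two planes with matrices $Z_1,Z_2$ is
$$X=(1+Z_1^2)^{1/2}(Z_1-Z_2)^{-1}(1+Z_1^2)^{1/2}-Z_1 .$$
At $Z_1=0$, with $X$ diagonal, its first variation is therefore
$$\eta(1+X^2)+XV_{21}+V_{12}X+V_{22}-V_{11}.$$
The diagonal entries give the drift $\eta\sigma(u_j)$ and independent noises of variance $2\sigma(u_j)$.

The noise vector fields belong to the group preserving the form $J$. This group preserves the measure $|\det(Z_1-Z_2)|^{-\beta(n-1)-2}dZ_1dZ_2$, whose conditional measure at $Z_1=0$ is $dX$. Hence the noise part of the generator is symmetric with respect to $\prod|u_j-u_l|^\beta du$. Together with the variances, this determines (3.1).

If $W$ stays close to zero for a short time, then $X$ is close to $-\cot(\eta t)I$ and $N_0=0$. The group acts transitively on the connected set of transversal pairs, so the motion of the pair is elliptic there. This proves the last assertion. ∎

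Let $h$ be real-analytic on the circle and $\sigma\psi'=h$. If $\psi$ is multivalued, we continue $\sum\psi(u_j)$ along the path. This sum is locally a smooth function of the pair of planes. Thus, at all configurations,
$$\mathcal L\sum_j\psi(u_j)=\sum_j(h'+\eta h)(u_j)+\beta\sum_{j<l}\frac{h(u_j)-h(u_l)}{u_j-u_l},\tag{3.2}$$
and its quadratic variation has rate $2\sum h(u_j)^2/\sigma(u_j)$. Taking $h=2$ gives $\mathbb E\Theta(L)=2\pi s$.

The plane $\Lambda_E(L)$ rotates strictly positively as $E$ increases, so $N$ is the Maslov index of this path relative to $\Lambda^+$. The path is homotopic to $N_0$ full turns followed by the increasing path from $-\infty$ to $X$. Therefore
$$N=N_0+n_+(X-Y),\tag{3.3}$$
where $Y$, the position of $\Lambda^+$, is a Cauchy matrix independent of $X$ and $N_0$.

Equivalently, $2\pi N-\Theta$ is the difference between the phase sums of $\Lambda_{E_1}(L)$ and $\Lambda_{E_2}(L)$ relative to $\Lambda^+$. These sums have the same law, so
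$$\mathbb EN=s,\qquad |N-\Theta/2\pi|\le n.\tag{3.4}$$

We write $D_L$ when the length needs to be displayed.

**Lemma 3.2.** *For $0<\nu\le\infty$ we have $D_{L+L'}(\nu)\le D_L(\nu)D_{L'}(\nu)$. Moreover, the count of a wire is at least the right side of (3.3) evaluated at any fixed intermediate point $t$, with a Cauchy matrix $Y$ independent of $X(t)$ and $N_0(t)$.*

*Proof.* At the cutting point, let $\Lambda^-_E$ and $\Lambda_E^+$ be the planes coming from the two ends. The two families are independent, and each is $\mathbb K$-invariant in law. Move the first family from $E_1$ to $E_2$, and then the second. By homotopy invariance, $N=N^-+N^+$. Here $N^-$ is the count of the left wire with boundary plane $\Lambda^+_{E_1}$, and $N^+$ is the count of the right wire with boundary plane $\Lambda^-_{E_2}$. This proves the second assertion.

Let $Y$ be the relative position of $\Lambda^-_{E_2}$ and $\Lambda^+_{E_1}$. Given these two planes, $N^-$ and $N^+$ are independent, with laws depending only on the eigenvalues of $Y$.

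In the chart where $\Lambda^-_{E_2}=\Lambda_\infty$, the count $N^-$ equals an integer plus $n_+(Y-X^-)$, where the integer and $X^-$ depend only on the left wire. It is thus increasing in $Y$. The right family rotates in the opposite direction and ends the corresponding comparison with the planes exchanged. Its count is an integer plus $n_+(Y'-X^+)$, where $Y'$ is conjugate to $-Y$.

Consequently, the conditional expectations of $e^{-\nu N^-}$ and $e^{-\nu N^+}$ are monotone functions of the ordered eigenvalues of $Y$, in opposite directions. The density of these eigenvalues is log-supermodular on the ordered chamber. The FKG inequality [21] now gives the claim. ∎

In particular, for fixed $n$ and $\eta$,
$$-\ln D_L(\nu)\le L\,\limsup_{L'\to\infty}\frac{-\ln D_{L'}(\nu)}{L'}.\tag{3.5}$$

**Lemma 3.3.** *Let $\Psi\not\equiv0$ be a bounded smooth symmetric function on $\mathbb R^n$ that vanishes when $\max u_j$ is large. Then*
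$$-\ln\mathbb P(N=0)\le L\,\frac{\int\sum_j\sigma(u_j)(\partial_j\Psi)^2\,\mathfrak m\,du}{\int\Psi^2\,\mathfrak m\,du}.\tag{3.6}$$

*Proof.* The weight $\mathfrak m$ decays exponentially at $-\infty$, and collisions have zero capacity because $\beta\ge1$. We may therefore assume that $\Psi$ is supported in a smooth relatively compact domain of the open ordered chamber.

The principal Dirichlet eigenvalue $\lambda$ of $-\mathcal L$ in this domain is at most the quotient in (3.6). By Lemma 3.1, the process enters the domain with $N_0=0$ and remains there until $L'$ with probability at least $ce^{-\lambda L'}$, where $c>0$ is independent of $L'$. On this event, $\mathbb P(Y>X\mid X)$ is bounded below. Now apply (3.3) and (3.5). ∎

## 4. Asymptotic analysis of the model diffusion as $\kappa\to+\infty$

### 4.1. Normalization

We use the time $\tau=\kappa t$ and the generator $\mathcal A=\mathcal L/\kappa$. Put $\varepsilon=\kappa^{-1}+\eta^2/\kappa^2$, which tends to zero under (2.4). Define
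$$\mu=\frac\beta\kappa\sum_j\frac{\delta_{u_j}}{\sigma(u_j)},\qquad \mathcal S(w)=\frac\beta\kappa\sum_j\ln\frac{w-u_j}{\sqrt{\sigma(u_j)}},\qquad G(w)=\frac\eta\kappa+\mathcal S'(w).$$
Then $\operatorname{Im}\mathcal S(i)=\beta\Theta/2\kappa$, and
$$G(w)=\operatorname{Re}G(i)+\int\frac{1+uw}{w-u}\,d\mu(u).\tag{4.1}$$
Thus $P=-\operatorname{Im}G$ is the Poisson integral of $\mu$, and $|G|\le C|G(i)|$ on compact subsets of $\mathbb C_+$. We also consider functions (4.1) with an arbitrary finite positive measure $\mu$ on the circle.

Formula (3.2), with $h=w-\sigma(w)/(w-u)$, gives
$$\mathcal A\mathcal S=-\mathcal J+\frac{\eta^2}{2\kappa^2}\sigma+\frac{2-\beta}{2\kappa}\sigma G',\qquad \mathcal J=\tfrac12(\sigma G^2-w).\tag{4.2}$$

A *control* is a real function $b\in L^2(\mu)$. It adds $\int hb\,d\mu$ to the drift of $\frac\beta\kappa\sum\psi(u_j)$. We associate with it
$$\mathcal B(w)=\int\frac{1+uw}{w-u}\,b\,d\mu,\qquad B=-\operatorname{Im}\mathcal B,\qquad \mathcal C=\int b^2d\mu,\qquad q=\frac12+\int b\,d\mu .$$
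We call $\mathcal C$ the cost and $q$ the current. The drift of $\beta\Theta/2\kappa$ is exactly $q$. The drift of $G$ is $-\partial_w(\mathcal J+\mathcal B)$, up to an error $O(\varepsilon)(1+|G(i)|)$ on compact sets. By Cauchy–Schwarz,
$$\langle B^2/P\rangle_r\le\mathcal C.\tag{4.3}$$

If a control $b$ adds $\int b\,\nabla\Phi\,d\mu$ to the drift of a functional $\Phi$, then $\Phi$ has quadratic variation rate
$$\frac{2\beta}{\kappa^2}\int(\nabla\Phi)^2d\mu.\tag{4.4}$$

### 4.2. Global stationary solutions

Fix $0\le x<x_c$ and write $\zeta=\zeta(x)$. Define, with principal square roots,
$$S(w)=\Big(\frac{w-\zeta}{w-i}\Big)^{1/2}(w+i)^{-1/2}.$$
It is holomorphic in $\mathbb C_+\setminus[\zeta,i]$. By Appendix A,
$$\oint S\,dw=-2x,\tag{4.5}$$
where the contour surrounds the cut counterclockwise.

On the real line, $S^2=(u-\zeta)/\sigma$ is not real. Also, $\operatorname{Im}S^{-2}>0$ near infinity in $\overline{\mathbb C_+}$. Hence $\operatorname{Im}S<0$ on $\mathbb R$ and on all circles $|z|=r$ with $r$ close to $1$.

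For $w$ outside the contour, put
$$\Sigma(w)=\frac1{2\pi i}\oint\frac{S(y)}{w-y}\,dy,\qquad b_*=\sigma\big(\Sigma(w)+\overline{\Sigma(\bar w)}\big),\qquad G_*=S-b_*/\sigma .$$
Then $G_*$ extends holomorphically across the cut. Since (4.5) is real, $b_*$ is analytic near the whole unit circle, including $w=\infty$, and it is real on the circle. Also $\langle b_*\rangle=-2x/\pi$.

Write $G_*=v_*-ip_*$ on $\mathbb R$. Then $p_*=-\operatorname{Im}S>0$, and
$$p_*\asymp|u|^{-1/2}\quad(u\to-\infty),\qquad p_*\asymp u^{-3/2}\quad(u\to+\infty).\tag{4.6}$$
Thus $G_*$ has the form (4.1), with $d\mu_*=p_*\,d\theta/2\pi$. Starred quantities refer to the pair $(G_*,b_*)$.

The imaginary part of $\mathcal J_*+\mathcal B_*$ is bounded, and its boundary value is $\frac12\operatorname{Im}(\sigma S^2)$. Hence $\mathcal J_*+\mathcal B_*$ is constant, and
$$p_*(\sigma v_*+b_*)=q_*=\tfrac12\operatorname{Im}\zeta.\tag{4.7}$$

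### 4.3. Energy identity

Put $\widetilde G=G-G_*$ and $f=\sigma\widetilde G=\sum_{l\ge1}f_lz^l$. For $0<r<1$, define
$$\mathcal E_r=\frac18\sum_{l\ge1}\frac{r^{2l}}{l}|f_l|^2 .$$
We have $\sigma\partial_w=2iz\partial_z$. Therefore the derivative of $\mathcal E_r$ in the direction $-\partial_w(\mathcal J+\mathcal B)$ is
$$\dot{\mathcal E}_r=\tfrac12\big\langle\operatorname{Im}\big(\bar f(\mathcal J+\mathcal B)\big)\big\rangle_r=\big\langle\operatorname{Re}f\,\operatorname{Im}(\mathcal J+\mathcal B)\big\rangle_r .$$
Subtract the constant $\mathcal J_*+\mathcal B_*$ and use $\mathcal J-\mathcal J_*=\frac12f(G+G_*)$. This gives the basic identity
$$\dot{\mathcal E}_r=-\tfrac14\big\langle|f|^2(P+P_*)\big\rangle_r-\big\langle\operatorname{Re}f\,(B-B_*)\big\rangle_r .\tag{4.8}$$
In particular, $\nabla\mathcal E_r=-\phi_r$, where $\phi_r(\theta)=\operatorname{Re}f(r^2e^{i\theta})$. By (4.2) and (4.4), the true drift of $\mathcal E_r$ differs from (4.8) by $O(\varepsilon)(1+|G(i)|^2)$.

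### 4.4. A variational inequality

Consider a random pair $(G,b)$ with $\mathbb E(|G(i)|^2+\mathcal C)<\infty$. We call it *stationary* if the derivative of $\Phi(G)$ in the direction $\partial_w(\mathcal J+\mathcal B)$ has mean zero for two kinds of functionals:

- $\Phi=\chi(|G(i)|^2)G(w)$, with $\chi$ smooth and compactly supported;
- $\Phi=\chi(\mathcal E_r)$, with $\chi$ smooth and $\chi'$ compactly supported, for every choice of $r$ and $x$.

**Proposition 4.1.** *For every stationary pair and every $0\le x<x_c$,*
$$\mathbb E\Big[\frac\pi2\mathcal C+2xq\Big]\ge\frac\pi2\mathcal C_*+2xq_*=F(x).\tag{4.9}$$

*Proof.* **Step 1: removing the cutoffs.** Dominated convergence shows that $\mathbb E(\mathcal J+\mathcal B)$ is constant in $w$. Its imaginary part is $-\mathbb Eq$, as one sees at $w=i$.

Next take $0\le\chi'\le1$ increasing to $1$. By (4.3), (4.8) and Cauchy–Schwarz,
$$\tfrac14\mathbb E\big\langle|f|^2(P+P_*)\big\rangle_r=-\mathbb E\big\langle\operatorname{Re}f\,(B-B_*)\big\rangle_r\le C(\mathbb E\mathcal C+\mathcal C_*),\tag{4.10}$$
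uniformly in $r$.

**Step 2: boundary values.** By (4.6), $P_*\ge c|1-z|^{3/2}$. So $(1-z)^{3/4}f$ lies in the Hardy space $H^2$ of the disc, with square-integrable norm. Equivalently,
$$(w+i)^{1/4}\widetilde G\in H^2(\mathbb C_+).\tag{4.11}$$
In particular, $d\mu=p\,d\theta/2\pi$, where $G=v-ip$ on $\mathbb R$. Put $\tilde p=p-p_*$ and $\phi=\sigma(v-v_*)$.

The function $\mathcal J-\mathcal J_*=fG_*+f^2/2\sigma$ lies in $H^1$ of the disc, with integrable norm. We may therefore pass to the boundary in the first conclusion of Step 1:
$$\mathbb E\big[p(\sigma v+b)\big]=\mathbb Eq\qquad\text{for almost every }u.\tag{4.12}$$

Now let $r\to1$ in (4.10), working in $L^2$ of the probability space times the circle. The functions $\sqrt P\operatorname{Re}f$ are bounded in this space and converge almost everywhere, so they converge weakly. The functions $B/\sqrt P$ converge to $b\sqrt p$ almost everywhere on $\{p>0\}$. By (4.3), they converge strongly. The starred term is treated in the same way. Fatou's lemma gives
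$$\tfrac14\mathbb E\big\langle|f|^2(p+p_*)\big\rangle\le-\mathbb E\big\langle\phi\,(bp-b_*p_*)\big\rangle<\infty.\tag{4.13}$$

**Step 3: two contour identities.** The function $\mathcal M=w-\zeta-\sigma G_*^2$ is holomorphic in $\mathbb C_+$. It equals $b_*(S+G_*)$ near the boundary, so it is $O(|w|^{-1/2})$ at infinity. By (4.11), $\mathcal M\widetilde G\in H^1(\mathbb C_+)$, and its integral over $\mathbb R$ vanishes. Taking the imaginary part gives
$$\big\langle\tilde p\,b_*(2\sigma v_*+b_*)+2p_*b_*\phi\big\rangle=0.\tag{4.14}$$

We also claim that, almost surely,
$$3\langle\phi^2\tilde p\rangle=\langle\sigma^2\tilde p^3\rangle.\tag{4.15}$$
Since $|\tilde p|\le p+p_*$, (4.13) shows that $\operatorname{Im}(\sigma\widetilde G^3)$ is integrable and that $\tilde p\in L^3(\mathbb R)$. The M. Riesz theorem then gives $\widetilde G\in H^3(\mathbb C_+)$.

By (4.10) and Fatou's lemma, $\langle|f|^2P_*\rangle_r$ is bounded along a random sequence $r\to1$. Put $R=1/(1-r)$. On the arc $|\theta|\le1/R$ we have $P_*\ge cR^{-1/2}$. So the arc contains a point $w_R$ with
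$$|w_R|\asymp\operatorname{Im}w_R\asymp R,\qquad |\widetilde G(w_R)|=O(R^{-5/4}).$$
The residue theorem yields
$$\int_{\mathbb R}\frac{|w_R|^2}{|u-w_R|^2}\,\sigma\widetilde G^3\,du=\frac{\pi|w_R|^2}{\operatorname{Im}w_R}(\sigma\widetilde G^3)(w_R)=O(R^{-3/4}).$$
The weights are bounded and tend to $1$. Taking imaginary parts and using dominated convergence proves (4.15).

**Step 4: completing the square.** Multiply
$$b^2\ge2b(b_*-\phi)-(b_*-\phi)^2$$
by $p$ and average. Use (4.12) for the term $pbb_*$ and (4.13) for the term $pb\phi$. The terms $pb_*\phi$ cancel, and (4.14) removes the terms linear in $\widetilde G$. Since $|f|^2=\phi^2+\sigma^2\tilde p^2$, we obtain
$$\mathbb E\big[\mathcal C-2\langle b_*\rangle q\big]\ge-\big\langle p_*b_*(2\sigma v_*+b_*)\big\rangle+\tfrac12\mathbb E\big\langle\sigma^2\tilde p^2(p+p_*)-\phi^2\tilde p\big\rangle .$$
By (4.7), the first term is $\mathcal C_*-2\langle b_*\rangle q_*$. By (4.15), the second is
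$$\tfrac12\mathbb E\big\langle\sigma^2\tilde p^2(p+p_*-\tilde p/3)\big\rangle\ge0 .$$
As $\langle b_*\rangle=-2x/\pi$, this proves the inequality in (4.9).

Finally, denote its right side by $I(x)$. The solution with parameter $x'$ is itself stationary, so
$$I(x)\le I(x')+(x-x')\operatorname{Im}\zeta(x').$$
Exchanging $x$ and $x'$ gives $I'=\operatorname{Im}\zeta$. Since $b_*=0$ at $x=0$, we have $I(0)=0$, and thus $I=F$. ∎

### 4.5. Local stability

**Lemma 4.2.** *Fix $0\le x<x_c$ and $r$ sufficiently close to $1$. There are $c,K_0,\delta_0>0$ such that, with the control $b=b_*$,*
$$\dot{\mathcal E}_r\le K_0\int\phi_r^2\,d\mu-c\,\mathcal E_r\qquad\text{whenever }\mathcal E_r<\delta_0.$$

*Proof.* Choose $r_0<r_1<r$ such that $b_*$ is analytic on $r_0\le|z|\le1/r_0$ and $\operatorname{Im}S<0$ on $|z|=r$. Let $\|\cdot\|$ be the supremum norm on $|z|\le r_1$. On $|z|=r$ we have
$$\mathcal B-\mathcal B_*=b_*\widetilde G+\mathcal R,$$
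$$\mathcal R=\int(1+uw)\frac{b_*(u)-b_*(w)}{w-u}\,d(\mu-\mu_*)-b_*(w)\operatorname{Re}\widetilde G(i).$$
The integrand is analytic in $e^{i\theta}$ on the annulus. The Fourier coefficients of $\mu-\mu_*$ are $O(r_1^{-|l|}\|\widetilde G\|)$. Hence $|\mathcal R|\le C\|\widetilde G\|$.

Since $b_*=\sigma(S-G_*)$, we get
$$\dot{\mathcal E}_r=\tfrac12\big\langle|f|^2\operatorname{Im}(S+\tfrac12\widetilde G)\big\rangle_r+\tfrac12\big\langle\operatorname{Im}(\bar f\mathcal R)\big\rangle_r .$$
By normality of the family (4.1), $\mathcal E_r\to0$ implies $G\to G_*$ locally uniformly and $\mu\to\mu_*$ weakly. So, for small $\mathcal E_r$,
$$\dot{\mathcal E}_r\le-2c\langle|f|^2\rangle_r+C\|\widetilde G\|^2 .$$
As $\mathcal E_r\le\langle|f|^2\rangle_r$, it remains to show that
$$C\|\widetilde G\|^2\le c\langle|f|^2\rangle_r+K_0\int\phi_r^2\,d\mu$$
for large $K_0$ and small $\mathcal E_r$.

If this fails, take a sequence of counterexamples with $K_0\to\infty$ and $\mathcal E_r\to0$. A subsequence of $f/\|\widetilde G\|$ converges locally uniformly in $|z|<r$ to a nonzero function vanishing at the origin. Its real part vanishes on $|z|=r^2$, because $\mu_*$ has full support. This is a contradiction. ∎

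## 5. Proof of the main results

Put $\mathcal T=\kappa L$, so that $\kappa s=\kappa^2\mathcal T/2\pi\beta$. In Sections 5.1–5.4 we assume (2.4).

### 5.1. Upper bound for the thinned gap probability

**Lemma 5.1.** *For fixed $0<x<x_c$, we have $-\ln D(\kappa x)\ge\kappa s\,(F(x)-o(1))$.*

*Proof.* Put $\nu=\kappa x$, and let $\mathbb Q$ have density $e^{-\nu N}/D(\nu)$. Its relative entropy $\mathsf H$ satisfies
$$-\ln D(\nu)=\mathsf H+\nu\,\mathbb E_{\mathbb Q}N\le\nu s,\tag{5.1}$$
where the inequality is Jensen's.

Under $\mathbb Q$, the process $W$ has an adapted drift $a$ with $\frac12\mathbb E_{\mathbb Q}\int|a|^2dt\le\mathsf H$ [13]. Its effect on $\sum\psi(u_j)$ is linear in $h$ and is bounded by $|a|(2\sum h^2/\sigma)^{1/2}$. By the Riesz representation theorem, it is given by a control $b$, and
$$\mathsf H\ge\frac{\kappa^2}{4\beta}\int_0^{\mathcal T}\mathbb E_{\mathbb Q}\,\mathcal C\,d\tau.\tag{5.2}$$

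Write $\operatorname{Av}$ for expectation under $\mathbb Q$ followed by averaging over $[0,\mathcal T]$. Then $\operatorname{Av}\mathcal C\le C$. Apply (4.8) with the reference solution of parameter $0$ and $r=1/2$. The initial energy is bounded, and $\langle|f|^2P_*\rangle_r\ge c|\widetilde G(i)|^2$. Together with (4.3), this gives
$$\operatorname{Av}|G(i)|^2\le C.\tag{5.3}$$

**The boundary contribution.** We first estimate $\Xi=\sum\sigma(u_j)^{-1/2}$. Use (3.2) with $\psi=(\sigma^{-1}+\delta^2)^{1/2}$. Then
$$h=-u\,\sigma^{-1/2}(1+\delta^2\sigma)^{-1/2},\qquad |h|\le1,\qquad h'\le\delta .$$
Keep the pairs with $u_j<-1<1<u_l$, and let $\delta\to0$ at fixed $n$. Their difference quotients tend to at most $-\sqrt2/(|u_j|+u_l)$. With $\xi_\pm=\int_{\pm u>1}|u|\,d\mu$, Fatou's lemma gives
$$\frac1{\sqrt2}\operatorname{Av}(\xi_+\xi_-)\le\frac12+\operatorname{Av}\int|b|\,d\mu\le C .$$
Moreover,
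$$|\xi_+-\xi_-|\le C(1+|G(i)|),\qquad \Xi/\kappa\le C(\xi_++\xi_-+|G(i)|).$$
Thus $\operatorname{Av}\Xi^2\le C\kappa^2$. Choose a deterministic $\tau_1\in[\mathcal T-\sqrt{\mathcal T},\mathcal T]$ at which $\mathbb E_{\mathbb Q}\Xi\le C\kappa\mathcal T^{1/4}$.

At this time, let $X_+$ and $Y_+$ be the compressions of $X$ and $Y$ to the positive subspace of $X$. Put $U=n_+(Y_+-X_+)$. Then
$$n_+(X-Y)\ge n_+(X)-U,\qquad \sum\theta_j/2\pi\le n_+(X)+\Xi .$$
Lemma 3.2 therefore gives
$$N\ge\Theta/2\pi-\Xi-U .$$
By Lemma B.1 and the entropy inequality, for $\lambda\ge1$,
$$\lambda\,\mathbb E_{\mathbb Q}U\le\mathsf H+C\lambda(\lambda+\mathbb E_{\mathbb Q}\Xi).$$
Taking $\lambda=\kappa\sqrt{\mathcal T}$ gives $\mathbb E_{\mathbb Q}U\le C\kappa\sqrt{\mathcal T}=o(s)$. Combining these bounds with (5.1) and (5.2), we obtain
$$\frac{-\ln D(\nu)}{\kappa s}\ge\frac1{\mathcal T}\int_0^{\tau_1}\mathbb E_{\mathbb Q}\Big[\frac\pi2\mathcal C+2xq\Big]d\tau-o(1).\tag{5.4}$$

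**Passing to the limit.** Consider the law of $(G,b\mu)$ under $\mathbb Q$ at a uniform time in $[0,\tau_1]$. Use local uniform convergence for $G$ and weak convergence for measures. By (5.3) and Cauchy–Schwarz, the total variation of $b\mu$ is bounded in $L^{4/3}$. The laws are therefore tight, and $q$ is uniformly integrable. The cost is lower semicontinuous in $(\mu,b\mu)$.

Apply Itô's formula to the bounded functionals of Section 4.4. Their mean drifts are $O(1/\mathcal T)$. Apart from $O(\varepsilon)$, these drifts are continuous functions of $(G,b\mu)$ bounded by $C(1+\int|b|\,d\mu)$. Hence every subsequential limit is a stationary pair. Proposition 4.1 and (5.4) prove the lemma. ∎

### 5.2. Lower bound for the thinned gap probability

**Lemma 5.2.** *For fixed $0<x<x_c$, we have $-\ln D(\kappa x)\le\kappa s\,(F(x)+o(1))$.*

*Proof.* Take $r$ as in Lemma 4.2, and write $\mathcal E=\mathcal E_r$. Since $b_*$ is analytic in an annulus, there is a smooth function $\omega$ whose Poisson integral at radius $r$ is $b_*$. Put
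$$\Phi=\langle\omega\operatorname{Im}\mathcal S\rangle_r,\qquad \lambda=\kappa^2/2\beta .$$
Then $\nabla\Phi=b_*$. Also, $\lambda\Phi+\kappa x\Theta/2\pi$ is bounded for fixed $n$ and $\eta$.

By (4.2), the expression $\mathcal A\Phi+\frac12\int b_*^2d\mu$ equals a continuous function of $G$, up to $O(\varepsilon)$ on bounded sets. Its value at $G_*$ is
$$q_*\langle b_*\rangle-\tfrac12\mathcal C_*=-F(x)/\pi .$$
Given $\epsilon>0$, choose $\delta<\delta_0$ such that this function is at least $-F(x)/\pi-\epsilon$ on $\{\mathcal E<\delta\}$. Define
$$\mathcal F=e^{\lambda\Phi}(\delta-\mathcal E)_+^{\lambda M},\qquad M=4K_0\delta,\qquad \alpha=\frac{M}{\delta-\mathcal E}.$$
For large $\kappa$, the function $\mathcal F$ is $C^2$. On $\{\mathcal E<\delta\}$, (4.4) gives
$$\frac{\mathcal A\mathcal F}{\lambda\mathcal F}=\Big[\mathcal A\Phi+\frac12\int b_*^2d\mu\Big]-\alpha\Big[\mathcal A\mathcal E-\int b_*\phi_r\,d\mu\Big]+\frac{\alpha^2}2\Big(1-\frac1{\lambda M}\Big)\int\phi_r^2\,d\mu .$$

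The second bracket is the drift of $\mathcal E$ with control $b_*$. Since $\alpha\ge4K_0$, Lemma 4.2 bounds the last two terms below by $\alpha(c\mathcal E-C\varepsilon)$. This is nonnegative for $\mathcal E\ge\delta/2$, and is at least $-8K_0C\varepsilon$ otherwise. Thus, for large $\kappa$,
$$\mathcal A\mathcal F\ge-\lambda\big(F(x)/\pi+2\epsilon\big)\mathcal F\qquad\text{everywhere.}\tag{5.5}$$

The set $\{\mathcal E<\delta\}$ contains finite configurations. Indeed, define $u_j$ by $\int_{u_j}^\infty p_*\,du=\pi\beta j/\kappa$ for $1\le j\le n$. The resulting $G$ converges to $G_*$, because $\kappa\to\infty$ and $n/\kappa\to\infty$.

By Lemma 3.1, $\mathbb E\mathcal F>0$ at some finite time. Dynkin's formula, (5.5) and (3.4) now give
$$D_{L'}(\kappa x)\ge c\exp\big(-\lambda\kappa L'(F(x)/\pi+2\epsilon)\big)$$
for large $L'$, with $c>0$ independent of $L'$. Apply (3.5) and note that $\lambda\kappa L/\pi=\kappa s$. ∎

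### 5.3. Lower bound for the unthinned gap probability

**Lemma 5.3.** *We have $-\ln\mathbb P(N=0)\le\kappa s\,(F(x_c)+o(1))$.*

*Proof.* We construct a trial function for Lemma 3.3.

**Step 1: the density.** Let $\zeta=\zeta(x_c)$, which is real, and put $p_c=\sqrt{(\zeta-u)/\sigma}$ on $(-\infty,\zeta]$. By Appendix A,
$$\mathrm{f.p.}\!\int p_c\,du=0,\qquad \mathrm{f.p.}\!\int\big(\tfrac13\sigma p_c^3+up_c\big)du=2F(x_c).\tag{5.6}$$
At $-\infty$ we have $p_c=(-\zeta-u)^{-1/2}+O(|u|^{-5/2})$. Given $\epsilon>0$, we can thus choose a smooth, strictly positive $p$ on $(-\infty,\zeta]$ such that
$$p=(-\zeta-u)^{-1/2}\ \text{ near }-\infty,\qquad \int(p-p_c)\,du=0,\qquad |p-p_c|\le\epsilon(1+|u|)^{-2}.$$

Let $G(w)=\pi^{-1}\int p(u)(w-u)^{-1}du$, with boundary values $v-ip$. At infinity,
$$G=(w+\zeta)^{-1/2}+g_2w^{-2}+O(w^{-3}),\qquad \pi g_2=\mathrm{f.p.}\!\int up\,du .$$
Integrate $\sigma G^3$ around a large half-disc and take the finite part of the imaginary part. The coefficient of $w^{-1}$ is $3g_2$, so
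$$\int\sigma pv^2du=\mathrm{f.p.}\!\int\big(\tfrac13\sigma p^3+up\big)du=2F(x_c)+O(\epsilon^2).\tag{5.7}$$
For the last equality, $\sigma p_c^2=\zeta-u$ shows that the difference from (5.6) is
$$\int\sigma(p-p_c)^2\big(p_c+\tfrac13(p-p_c)\big)du .$$

Define $T$ by $\int_{T(r)}^\zeta p\,du=2r$. It is smooth on $[0,\infty)$ with $T'<0$, and $T(r)=-\zeta-r^2$ for all $r$ above some $M$. Constants in the rest of this proof may depend on $p$.

**Step 2: a Laguerre ensemble.** Let $y_j=r_j^2>0$ have density proportional to $\prod|y_j-y_l|^\beta e^{-\eta\sum y_j}$. Put $\mathsf g(t)=\beta\sum(t+y_j)^{-1}$ for $t>0$.

Integration by parts with the vector field $y/(t+y)$ gives, for polynomials $\varphi$,
$$\Big|\mathbb E\,\varphi(\mathsf g)\Big(\mathsf g^2+2\eta\mathsf g-\frac{\kappa^2}t\Big)\Big|\le\frac Ct\,\mathbb E\,\mathsf g\Big(|\varphi(\mathsf g)|+\frac{|\varphi'(\mathsf g)|}t\Big).$$
Taking $\varphi$ to be a power gives, for every fixed $a\ge1$,
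$$\|\mathsf g(\rho^2)\|_{L^a}\le C_a(\kappa/\rho+\rho^{-2}),\qquad\rho>0.\tag{5.8}$$
Taking $\varphi=\mathsf g^2-\kappa^2/t$ and using $\eta=o(\kappa)$ gives $\mathsf g(t)/\kappa\to t^{-1/2}$. It follows that
$$\frac\beta\kappa\sum\delta_{r_j}\to\frac2\pi\,dr\tag{5.9}$$
vaguely in probability. By (5.8), convergence holds in every $L^a$ against continuous functions that are $O((1+r)^{-2})$.

**Step 3: the Dirichlet form.** Let $\Psi_0^2\mathfrak m$ be the probability density of $u_j=T(r_j)$. Then
$$2\partial_{u_j}\ln\Psi_0=\beta\sum_{l\ne j}k(r_j,r_l)+\ell(r_j),$$
where
$$k(r,r')=\frac{2r}{T'(r)(r^2-r'^2)}-\frac1{T(r)-T(r')},\qquad \ell(r)=\frac1{T'}\Big(\frac1r-2\eta r-\eta T'-\frac{T''}{T'}\Big).$$
The singularity of $k$ on the diagonal is removable for $r>0$. Both functions vanish when all their arguments exceed $M$, and
$$|k(r,r')|\le\frac{C}{(r+r')(1+r')(1+r)^3},\qquad |\ell(r)|\le C(\eta+1/r)\mathbf 1_{r\le M}.$$
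Since the principal value of $\int_0^\infty(r^2-r'^2)^{-1}dr'$ is zero,
$$\frac2\pi\int_0^\infty k(r,r')\,dr'=-v(T(r)).\tag{5.10}$$

Take $\Psi=\Psi_0\prod\chi(\kappa^{5/4}r_j)$, where $\chi$ is smooth and increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. The smallest $y_j$ is exponential with rate $\eta n$, so $\int\Psi^2\mathfrak m\,du\to1$. By (5.8), the gradient of the cutoff contributes $O(\kappa^{5/2})$ to the Dirichlet form.

Consider the indices with $r_j\in[\rho,2\rho]$, where $\kappa^{-5/4}\le\rho\le\rho_0<1/2$. Their number is at most $C\rho^2\mathsf g(\rho^2)$. For each of them, $\sum_l|k(r_j,r_l)|$ is at most $C\sum\rho'\mathsf g(\rho'^2)$, summed over dyadic $\rho'$ between $\rho$ and $1$. By (5.8) and Hölder's inequality, these indices contribute at most
$$C(\kappa\rho+1)\big(\kappa\ln(1/\rho)+1/\rho\big)^2 .$$
Summing over dyadic $\rho$ gives $C\kappa^3\rho_0\ln^2\rho_0+o(\kappa^3)$.

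For $r_j\ge\rho_0$, the kernel is continuous and bounded by $C_{\rho_0}(1+r)^{-4}(1+r')^{-2}$. So (5.8)–(5.10) give the limit of the remaining terms. Letting $\rho_0\to0$, we find that the quotient in (3.6) is at most
$$\frac{\kappa^3}{4\pi\beta}\Big(\int\sigma pv^2du+o(1)\Big).$$
Now use (5.7), the identity $\kappa^3L/2\pi\beta=\kappa s$, and let $\epsilon\to0$. ∎

### 5.4. Proof of Theorem 2.1

Put $\widehat F(x)=-\ln D(\kappa x)/\kappa s$. This function is concave and nondecreasing, vanishes at zero, and satisfies $\widehat F(x)\le x$.

Lemmas 5.1 and 5.2 give $\widehat F(x)\to F(x)$ for $x<x_c$. Lemma 5.3 and monotonicity give convergence on $[x_c,+\infty]$. Since $F$ is continuous, the convergence is uniform on $[0,+\infty]$.

For $0<x\le x_0$, concavity gives
$$\widehat F(x_0)/x_0\le\widehat F(x)/x\le1 .$$
Since $F'(0)=1$, the ratio $\widehat F/F$ also tends uniformly to $1$ near zero. This proves (2.5). ∎

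### 5.5. Proof of Theorem 2.5

Fix $n$ and $\eta$, and let $L\to0$. We have $N_0\ge0$ by (3.3), so $\sum\theta_j\le\Theta$. The quadratic variation rate of $\Theta$ is therefore at most $2\Theta^2$. Gronwall's inequality gives $\mathbb E\Theta^2=O(L^2)$.

If $\Theta<1$ and $N\ge2$, then $Y$ has two eigenvalues below $-\cot(\Theta/2)$. This has conditional probability $O(\Theta^2)$. With (3.4), we get $\mathbb E[N;N\ge2]=O(L^2)$, and hence
$$\mathbb P(N=0)=1-s+O(L^2).$$
Dividing an arbitrary wire into short pieces and applying Lemma 3.2 proves $\mathbb P(N=0)\le e^{-s}$.

For the reverse bound, note that $gs\to0$ means $\eta n\to0$. In Lemma 3.3 take $\Psi=\prod\varphi(u_j)$, where $\varphi$ decreases smoothly from $1$ at $-M$ to $0$ at $M$. Normalize $\mathfrak m$ on $\{u_n<\dots<u_1<M\}$. The denominator of (3.6) then tends to $1$.

The variable $M-u_1$ is exponential with rate $\eta n$ and is independent of the differences $u_1-u_j$. Integration by parts gives
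$$\mathbb E\sum_{j\ge2}(u_1-u_j)^{-1}=\eta(n-1)/\beta .$$
Thus the numerator is at most
$$\eta n\int\sigma\varphi'^2\,du+C_\varphi(\eta n)^2 .$$
The infimum of $\int\sigma\varphi'^2du$ over $M$ and $\varphi$ is $1/\pi$. Hence $-\ln\mathbb P(N=0)\le(1+o(1))s$. ∎

## Appendix A. Elliptic integrals

Regard $x=-\frac12\oint S\,dw$ as a holomorphic function of $\zeta\in\mathbb C_+$. It vanishes at $\zeta=i$. Collapsing the contour onto the cut gives
$$\frac{dx}{d\zeta}=\frac14\oint\frac{S}{w-\zeta}\,dw=\frac{1+i}2\,\mathbf K\Big(\frac{1+i\zeta}2\Big).$$
So the solution of (2.1) satisfies (4.5).

In the closed first quadrant of the $\zeta$-plane, the integral defining $\mathbf K$ has argument in $[0,\pi/4)$. Thus $\arg\zeta'\in(-\pi/2,-\pi/4]$. The solution stays in the triangle with vertices $0,1,i$, and its imaginary part decreases strictly. It reaches the real axis at a finite $x_c$.

Let $\Pi=\oint(w-\zeta)S\,dw$. Since $d\Pi/d\zeta=3x$, differentiation shows that
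$$F(x)=x\operatorname{Im}\zeta-\tfrac13\operatorname{Im}\Pi,\qquad 0\le x\le x_c.$$

Now take $\zeta=\zeta(x_c)$, and put
$$\varrho=\sqrt{1+\zeta^2},\qquad m=\tfrac12(1+\zeta/\varrho),\qquad I_a(\zeta)=\mathrm{f.p.}\!\int_{-\infty}^\zeta\frac{(\zeta-u)^{a/2}}{\sqrt\sigma}\,du .$$
Opening the contours onto the real line gives
$$I_1(\zeta)=0,\qquad x_c=-\tfrac12I_1(-\zeta),\qquad F(x_c)=-\tfrac13I_3(\zeta).$$
These identities imply (5.6).

The substitution $u=\zeta-\varrho\tan^2(\varphi/2)$ gives
$$I_{-1}(\zeta)=2\varrho^{-1/2}\mathbf K(m),\qquad I_1(\zeta)=2\varrho^{1/2}\big(\mathbf K(m)-2\mathbf E(m)\big).$$
Hence $m=m_*$, and $\varrho$ agrees with the constant in Section 2. Integrating the derivative of $\sqrt{(\zeta-u)\sigma}$ gives
$$3I_3-4\zeta I_1+\varrho^2I_{-1}=0,$$
which evaluates $F(x_c)$. Finally,
$$x_c=\varrho^{1/2}\big(2\mathbf E(1-m_*)-\mathbf K(1-m_*)\big),$$
and Legendre's relation completes the proof of (2.3).

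## Appendix B. Cauchy matrices

**Lemma B.1.** *Let $Y$ be a Cauchy matrix of any size, let $H>0$ be deterministic, and put $\Xi=\operatorname{Tr}(1+H^2)^{-1/2}$. For $\lambda\ge1$,*
$$\ln\mathbb E\,e^{\lambda n_+(Y-H)}\le C\lambda(\lambda+\Xi).$$

*Proof.* It suffices to show that
$$\mathbb P\big(n_+(Y-H)>Cy\big)\le Ce^{-y^2}\qquad\text{for }y\ge1+\Xi .$$
At most $2y$ eigenvalues of $H$ are below $1$. Remove them by passing to a corner. Then $A=H^{-1/2}$ satisfies $\|A\|\le1$ and $\|A\|_{HS}^2\le2y$. We must count the eigenvalues of $AYA$ above $1$.

Realize $Y$ as a corner of an $M\times M$ Cauchy matrix with eigenvalues $Md_1,\dots,Md_M$, and put $d=\operatorname{diag}(d_l)$. The eigenvectors are Haar distributed. So $Y$ is the limit in law, as $M\to\infty$, of $\xi d\xi^*$, where $\xi$ is an independent standard Gaussian matrix with $M$ columns. By the portmanteau theorem, it suffices to prove the bound for $\xi d\xi^*$, uniformly in large $M$.

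**The eigenvalues $d_l$.** We use Johansson's inequality [20]: for the $M\times M$ circular unitary ensemble and real smooth $f$,
$$\ln\mathbb E\,e^{\sum f(\theta_l)}\le M\hat f_0+\sum_{k\ge1}k|\hat f_k|^2 .$$
Alternate points of two superposed independent $\mathrm{COE}_M$ form $\mathrm{CUE}_M$, and alternate points of $\mathrm{COE}_{2M}$ form $\mathrm{CSE}_M$ [14]. The inequality therefore holds for $\beta=1,4$ after multiplying the sum by a constant and adding a constant times the total variation of $f$.

Apply it to $\pm y^2$ times the real and imaginary parts of $(1+uw)/(M(u-w))$, with $w=iM/y$. Before multiplication by $y^2$, these functions have $M\hat f_0=O(1)$, $\sum k|\hat f_k|^2=O(y^{-2})$ and total variation $O(1/y)$. Outside an event of probability $Ce^{-y^2}$, we obtain
$$\sum_l\frac{y^2d_l^2}{1+y^2d_l^2}\le Cy,\qquad \Big|\sum_l\frac{d_l}{1+y^2d_l^2}\Big|\le C .$$
Delete the at most $Cy$ indices with $|d_l|>1/y$. This changes the matrix by rank at most $Cy$. The remaining entries satisfy
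$$\|d\|\le1/y,\qquad \|d\|_{HS}^2\le C/y,\qquad |\operatorname{Tr}d|\le C .$$

**The Gaussian matrix.** Condition on $d$, put $R=A\xi d\xi^*A$, and let $R'$ be an independent copy. Gaussian moments give
$$\mathbb E\|R'\|_{HS}^2\le C\big((\operatorname{Tr}d)^2\operatorname{Tr}A^4+\|d\|_{HS}^2(\operatorname{Tr}A^2)^2\big)\le Cy .$$
With probability at least $1/2$, the matrix $R'$ thus has at most $Cy$ singular values above $1/2$. It is therefore enough to prove the same bound for $R-R'$, with failure probability $Ce^{-y^2}$.

By rotation invariance, $R-R'$ has the law of $A\xi Q+(A\xi Q)^*$, where $Q=d\xi'^*A$ and $\xi'$ is an independent copy of $\xi$. The norm $\|Q\|_{HS}$ has bounded mean and Lipschitz constant at most $1/y$. By Gaussian concentration, $\|Q\|_{HS}\le C$ except with probability $e^{-y^2}$.

Removing the $\lceil y\rceil$ largest singular values of $Q$ leaves a matrix $Q_1$ with
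$$\|Q_1\|\le Cy^{-1/2},\qquad \|Q_1\|_{HS}\le C .$$
Conditionally on $Q_1$, the norm $\|A\xi Q_1\|_{HS}$ has mean at most $C\sqrt y$ and Lipschitz constant at most $Cy^{-1/2}$. It is therefore at most $C\sqrt y$, except with probability $e^{-y^2}$.

Outside these events, $R-R'$ is the sum of a matrix of rank $O(y)$ and a matrix of squared Hilbert–Schmidt norm $O(y)$. It has at most $Cy$ singular values above $1/2$, as required. ∎
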